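\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.3cm,top=3.3cm,right=2.3cm,bottom=2.7cm]{geometry}

\def\PA{{\widehat A}}
\def\PB{{\widehat B}}
\def\PC{{\widehat C}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\bk{\mathbf{k}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Support loci and the $5$-canonical system]{Cohomological support loci and the $5$-canonical system in Albanese fiber dimension two}
\author{Claude}
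\date{Autonomous unpublished manuscript}
\subjclass[2010]{14E05, 14D07, 14J29}
\keywords{cohomological support loci, pluricanonical maps, generic vanishing}

\begin{abstract}
Let $X$ be a smooth projective variety of general type and of Albanese fiber dimension two. We prove that $|mK_X+P|$ induces a birational map for all $m\geq 5$ and all $P\in\Pic^0(X)$. The bound is optimal, and nothing further is assumed about the Albanese fiber or the dimension of $X$. One ingredient is a criterion, extending a theorem of Z.~Jiang, for the $0$-th cohomological support locus of an adjoint bundle to generate $\Pic^0(X)$.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the pluricanonical maps of irregular complex varieties whose Albanese fibers are surfaces.

Let $X$ be a smooth projective variety of general type with $q(X)>0$, and let $F$ be a connected component of a general fiber of its Albanese morphism. The number $\dim F$ is the Albanese fiber dimension of $X$. Chen and Hacon \cite{CH} showed that the pluricanonical maps of $X$ can be controlled in terms of $F$, independently of $\dim X$. For every $P\in\Pic^0(X)$, the system $|3K_X+P|$ is birational if $\dim F=0$ \cite{JLT}, and $|4K_X+P|$ is birational if $\dim F=1$ \cite{JS}. When $\dim F=2$, the best one can hope for is Bombieri's bound $5$.

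For a sheaf $\cF$ on an abelian variety $A$, put
$$V^i(\cF):=\{Q\in\Pic^0(A)\mid H^i(A,\cF\otimes Q)\neq 0\}.$$
We say that $V^0(\cF)$ \emph{generates} $\Pic^0(A)$ if the translates through the origin of its irreducible components do. We write $V^0(K_X)$ when $\cF$ is the direct image of $\omega_X$ on the Albanese variety. The known results are as follows.

\begin{theo}[Sun \cite{S}; Chen--Chen--Chen--Jiang \cite{CCCJ}; Jiang \cite{J}]\label{known}
Assume that $\dim F=2$ and let $P\in\Pic^0(X)$. Then $|6K_X+P|$ is birational \cite{S}. The system $|5K_X+P|$ is birational if $V^0(K_X)$ generates $\Pic^0(X)$ \cite{S}, if $\dim X=3$ \cite{CCCJ}, or if $p_g(F)>0$ and $q(F)=0$ \cite[Theorem 1.5]{J}.
\end{theo}

\begin{theo}[Jiang {\cite[Theorem 1.3]{J}}]\label{jiang}
Assume that $p_g(F)>0$, that the canonical model of $F$ is smooth and satisfies the infinitesimal Torelli condition for forms of top degree, and that $\Bir(F)$ acts faithfully on $H^0(F,K_F)$. Then $V^0(K_X)$ generates $\Pic^0(X)$.
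\end{theo}

Our first result extends Theorem \ref{jiang}. We say that an $n$-fold $F$ has the \emph{weak Torelli property} if the following holds. Whenever $\mathcal Y\to T$ is a smooth projective family over a smooth connected variety, some fiber is birational to $F$, and the subspaces $H^{n,0}(\mathcal Y_t)\subset H^n(\mathcal Y_t,\mathbb C)$ are locally constant, the general fibers are birational to one another.

\begin{theo}\label{main1}
Let $f:X\to A$ be a morphism from a smooth projective variety of general type to an abelian variety, let $F$ be a connected component of a very general fiber, and let $N$ be a base point free divisor on $X$. Assume one of the following:
\begin{itemize}
\item[(1)] $N=0$, $F$ has the weak Torelli property, and $\Bir(F)$ acts faithfully on $H^0(F,K_F)\neq0$;
\item[(2)] $N|_F$ is big and $|K_F+N|_F|$ induces a birational map of $F$;
\item[(3)] $F$ is a surface with $q(F)=0$ and $N|_F$ is not trivial.
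\end{itemize}
Then $V^0(f_*\cO_X(K_X+N))$ generates $\Pic^0(A)$.
\end{theo}

Case (1) contains Theorem \ref{jiang} (see Remark \ref{torelli}) and allows singular canonical models and ramified period maps. Cases (2) and (3) need no Torelli hypothesis. For $N=0$ such a hypothesis cannot be dropped, even when $|K_F|$ is birational (see Example \ref{example}).

Our main result removes all the restrictions in Theorem \ref{known}.

\begin{theo}\label{main2}
Let $X$ be a smooth projective variety of general type and of Albanese fiber dimension $2$. Then $|mK_X+P|$ induces a birational map of $X$ for all $m\geq5$ and all $P\in\Pic^0(X)$.
\end{theo}

\begin{rema}
The bound is optimal in every dimension. If $X$ is the product of a minimal surface with $(K^2,p_g)=(1,2)$ and of curves of genus $2$, then no system $|4K_X+P|$ is birational.
\end{rema}

As in \cite{BLNP,CCCJ,J}, we study the fixed divisors of $|2K_X+Q|$ and $|3K_X+Q|$ which move with $Q\in\Pic^0(X)$. The new point is that two points identified by $|5K_X+P|$ give an exact relation between these two families of divisors. Together with Theorem \ref{main1}, this relation forces $p_g(F)=0$ and places the two points on a threefold of one of three numerical types. One cannot conclude by applying \cite{CCCJ} to this threefold, since its $5$-canonical forms need not extend to sections of $5K_X+P$ for the given $P$. Instead we exclude two types by intersection theory and the third by a descent argument for a Hodge bundle. Theorems \ref{known} and \ref{jiang} are not used.

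\section{The structure of $V^0(K_X+N)$}

\subsection{Direct images}
We use the following standard results, in which $X$ is smooth and projective. Pull-backs of elements of $\Pic^0$ are omitted from the notation.

\begin{itemize}
\item[(A)] (Koll\'ar \cite{K}.) Let $\psi:X\to W$ be a surjection onto a projective variety. The sheaves $R^i\psi_*\omega_X$ are torsion free, they have no higher cohomology after twisting by a nef and big line bundle, and $R\psi_*\omega_X\simeq\bigoplus R^i\psi_*\omega_X[-i]$. If $W$ is smooth and $\psi$ is a fibration of relative dimension $e$, then $R^e\psi_*\omega_X\simeq\omega_W$.

\item[(B)] (The Chen--Jiang decomposition \cite{PPS,LPS}.) Let $f:X\to A$ be a morphism to an abelian variety and let $N$ be base point free. Then
$$\cG:=f_*\cO_X(K_X+N)\simeq\bigoplus_i p_i^*\cF_i\otimes\tau_i,$$
where the $p_i:A\to A_i$ are quotients with connected kernels, the $\cF_i$ are nonzero M-regular sheaves, and the $\tau_i$ are torsion line bundles. (A cyclic cover reduces this to $N=0$.) Moreover $V^1(\cG)\subset V^0(\cG)=\bigcup_i(\Pic^0(A_i)-\tau_i)$. Thus $V^0(\cG)$ contains a torsion point if $\cG\neq0$, and $\cG$ is a sum of torsion line bundles if $V^0(\cG)$ is finite.

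\item[(C)] Let $X$ be of general type, $m\geq2$, $Q\in\Pic^0(X)$, and let $g:X\to C$ be a morphism to an abelian variety. By Kawamata--Viehweg vanishing on the canonical model \cite{BCHM}, $h^0(X,mK_X+Q)$ is independent of $Q$ and $g_*(\omega_X^m\otimes Q)$ is IT$^0$, that is, its loci $V^i$ are empty for $i>0$. A nonzero IT$^0$ sheaf has sections after every twist by $\Pic^0(C)$, and it is generated by the sections of its twists by any dense open subset of $\Pic^0(C)$ \cite{PP}. In particular, on a general fiber $X_c$ and for every $Q$, the restrictions of the spaces $H^0(X,mK_X+Q+t)$, $t\in\Pic^0(C)$, span $H^0(X_c,mK_{X_c}+Q)$.
\end{itemize}

\subsection{The proof of Theorem \ref{main1}}
The sheaf $\cG=f_*\cO_X(K_X+N)$ is nonzero. In case (3) this is because a general $\Gamma\in|N|_F|$ is a smooth curve with components of genus $\geq2$, and $H^0(K_F+\Gamma)\to H^0(K_\Gamma)$ is surjective.

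Suppose that $V^0(\cG)$ does not generate. We start with the reduction used in \cite{J}. The identity component $B$ of $\bigcap\ker p_i$ has dimension $b>0$, and $\cG$ restricts to a sum of torsion line bundles on each translate of $B$. Restrict to the preimage of a very general translate of $B$ in $f(X)=\operatorname{Supp}\cG$, make a base change by an isogeny, and take a connected component. The hypotheses are preserved, so we may assume that
$$f:X\to B,\qquad \cG\simeq\cO_B^{\oplus s},\quad s>0.$$
Let $X_t$ be a general fiber and $n=\dim X_t$. In cases (1) and (2) we show that $X$ is birational to $F\times B$, which is impossible since $X$ is of general type.

\medskip\noindent{\bf Case (1).}
By (A) and Grothendieck duality, $\cG^\vee[-n]$ is a direct summand of $Rf_*\cO_X$. Hence $H^n(X,\cO_X)\to H^n(X_t,\cO_{X_t})$ is surjective. By conjugation, every canonical form on $X_t$ is the restriction of a closed holomorphic $n$-form on $X$, and so is invariant under monodromy. The monodromy permutes the components of $X_t$ transitively and $p_g(F)>0$, so $X_t$ is connected.

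By the weak Torelli property the general fibers have isomorphic canonical models. Therefore $X$ is birational over $B$ to $(F\times U')/G$, where $G\subset\Bir(F)$ and $U'$ is a connected \'etale $G$-cover of an open subset of $B$. Since the canonical forms are invariant under monodromy, $G$ acts trivially on $H^0(F,K_F)$. Thus $G=1$.

\medskip\noindent{\bf Case (2).}
After blowing up $X$, we have $N=\psi^*N_W$, where $\psi:X\to W$ is a fibration, $W$ is smooth and $N_W$ is nef and big. Since $N|_F$ is big, $\dim W\geq n$ and $R^if_*\cO_X(K_X+N)=0$ for $i>0$. By (A),
$$s=h^b(X,K_X+N)=h^0(W,R^b\psi_*\omega_X\otimes\cO_W(N_W)).$$
So $\psi$ has relative dimension at least $b$. Hence $\dim W=n$ and $h^0(W,K_W+N_W)=s$.

Each component $F$ of $X_t$ is generically finite onto $W$, so $H^0(K_W+N_W)$ injects into $H^0(K_F+N|_F)$. The dimensions of the latter spaces add up to $s$. Hence $X_t$ is connected and the injection is bijective. The birational map given by $|K_F+N|_F|$ therefore factors through $W$, and $(\psi,f):X\to W\times B$ is birational.

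\medskip\noindent{\bf Case (3).}
Following an idea of \cite[Section 4.3]{J}, take a general $S\in|N|$. By (A) we have $R^1f_*\omega_X=0$, so the sequence $0\to f_*\omega_X\to\cG\to f_*\omega_S\to0$ is exact. By (B), $V^1(f_*\omega_X)\subset V^0(f_*\omega_X)\subset V^0(\cG)=\{0\}$, and thus $V^0(f_*\omega_S)\subset\{0\}$. A component of $S$ dominating $B$ is of general type, and its general fibers are unions of curves of genus $\geq2$. Such curves satisfy the hypotheses of case (1), which gives a contradiction. \qed

\begin{rema}\label{torelli}
Suppose that the canonical model $F_{\rm can}$ of $F$ is smooth and satisfies the infinitesimal Torelli condition. Then $F$ has the weak Torelli property. Indeed, let $\mathcal Y\to T$ be as in the definition, with $\mathcal Y_0$ birational to $F$. By invariance of plurigenera, its relative canonical model is, near $0$, a smooth deformation of $F_{\rm can}$, again with locally constant $H^{n,0}$. The period map of $n$-forms embeds the Kuranishi germ of $F_{\rm can}$, so this deformation is trivial.
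\end{rema}

\begin{exam}\label{example}
We construct $X$ of general type with $q(X)=1$, $|K_F|$ birational and $V^0(K_X)=\{0\}$. The idea of hiding moduli from the periods by a group action comes from \cite{BC}.

Let $C_0$ be the curve $y^3=x^6-1$, on which $\zeta\in\mu_3$ acts by $y\mapsto\zeta^{-1}y$. Let $C_1$ be the curve $w^2=v^6-1$, on which $\varepsilon\in\mu_2$ acts by $w\mapsto\varepsilon w$. Let $G=\mu_3\times\mu_2$ act on the Fermat sextic $D\subset\mathbb P^4$ by $(\zeta u_0,\zeta u_1,\zeta u_2,\varepsilon u_3,\varepsilon u_4)$. This matrix has determinant $1$, so $H^0(K_D)=\langle u_0,\dots,u_4\rangle$ as a representation. A general pencil of $(1,1)$-curves on $(C_0\times C_1)/G=\mathbb P^1\times\mathbb P^1$ gives a map $(C_0\times C_1\times D)/G\dashrightarrow\mathbb P^1$. Let $f:X\to E$ be a smooth model of its base change by a general elliptic double cover $E\to\mathbb P^1$.

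The fiber $F$ is birational to $(\Gamma\times D)/G$, where $\Gamma\subset C_0\times C_1$ is a curve with $\Gamma/\mu_2=C_0$ and $\Gamma/\mu_3=C_1$. Hence $q(F)=0$, $f$ is the Albanese morphism, and $H^0(K_F)$ has the basis
$$x^iy^{-2}dx\otimes u_j\quad(0\leq i,j\leq2),\qquad v^iw^{-1}dv\otimes u_j\quad(i=0,1;\ j=3,4).$$
The ratios of these forms give $x$ and $v$, and the forms embed the fibers $D$. So $|K_F|$ is birational. The same expressions define holomorphic $4$-forms on $X$. Wedging them with the $1$-form of $E$ shows that $|K_X|$ is generically finite and that $f_*\omega_X$ is generically generated by global sections. By conjugation and duality, $(f_*\omega_X)^\vee$ is generically generated as well. Thus $f_*\omega_X$ is trivial.
\end{exam}

\section{Fixed divisors of twisted pluricanonical systems}

\subsection{Set-up}
In this section $X$ is of general type, $f:X\to A$ is its Albanese morphism, $\PA=\Pic^0(A)=\Pic^0(X)$, and $P_m(F)>0$ for all $m\geq2$.

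Fix a countable algebraically closed field $\bk\subset\mathbb C$ over which $X$ and $f$ are defined. A point of $X$ is \emph{generic} if it lies on no proper subvariety defined over $\bk$. Abelian subvarieties and torsion points of $\PA$ are defined over $\bk$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Two prime divisors of $X\times\PA$ defined over $\bk$ coincide as soon as their fibers over a generic point of $X$ have a common component.
\end{itemize}

Let $\cP$ be the pull-back of the Poincar\'e bundle to $X\times\PA$. For $m\geq2$, the spaces $H^0(X,mK_X+Q)$ form a nonzero vector bundle $\cE_m$ on $\PA$, by (C). Let $\cB_m\subset X\times\PA$ be the largest effective divisor along which the evaluation map $p_2^*\cE_m\to p_1^*\omega_X^m\otimes\cP$ vanishes. For every $Q$, the fiber $\cB_{m,Q}$ is a divisor contained in the fixed part of $|mK_X+Q|$, with equality for general $Q$. For generic $x$, the fiber $\cB_{m,x}\subset\PA$ is the divisor of zeros of the evaluation map $e_{m,x}:\cE_m\to\cP_x$.

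\subsection{The Abel--Jacobi maps of moving components}
A component $\cD$ of $\cB_m$ is \emph{moving} if it dominates $X$. Let $D_Q\subset X$ be its fibers, and let $\Phi:\PA\to\PA$ be the homomorphism $Q\mapsto\cO_X(D_Q-D_0)$. For generic $x$ the divisor $\cD_x$ is reduced, and its components are permuted transitively by monodromy. So it has $r\geq1$ components, all in one numerical class $\theta$. We call $(r,\theta)$ the \emph{type} of $\cD$. The identity component of the stabilizer of an effective divisor of class $\theta$ depends only on $\theta$, and we denote it by $\PC_\theta$.

The next lemma is essentially contained in \cite[Lemma 5.1]{BLNP} and \cite[Section 4.2]{J}.

\begin{lemm}\label{AJ}
Let $\cD$ be a moving component of $\cB_m$ of type $(r,\theta)$. Then $\cD$ has multiplicity one in $\cB_m$, and $\Phi^2=\Phi\neq0$. The group of translations preserving $\cD$ is $\ker\Phi=\PC_\theta$. Distinct moving components of $\cB_m$ have distinct kernels.
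\end{lemm}
\begin{proof}
Each $D_Q$ lies in a fixed part, so $h^0(D_Q)=1$. Hence $D_{Q+t}=D_Q$ if and only if $\Phi(t)=0$. In particular $\Phi\neq0$. The divisor $2D_Q\sim D_{Q+t}+D_{Q-t}$ moves, so the multiplicity is one.

Let $(Q,Q')$ be general and put $Q''=Q+\Phi(Q'-Q)$, which is again a general point. The inclusion $|mK_X+Q-D_Q|+D_{Q'}\subset|mK_X+Q''|$ is an equality by (C). Therefore
$$\cB_{m,Q''}=\cB_{m,Q}-D_Q+D_{Q'}.$$
The fibers of two distinct components of $\cB_m$ over points of $\{Q,Q',Q''\}$ share no prime divisor: this is an open condition on $(Q,Q')$, and it holds when $Q=Q'$ is general. Thus $D_{Q''}=D_{Q'}$, and $D'_{Q''}=D'_Q$ for every other moving component $\cD'$. This gives $\Phi^2=\Phi$ and $\Phi'\Phi=0$. Hence $\ker\Phi$ is connected, and $\ker\Phi'\neq\ker\Phi$.

Being connected, $\ker\Phi$ preserves each component of $\cD_x$, so it lies in $\PC_\theta$. Conversely, $\PC_\theta$ preserves $\cD_x$ for all generic $x$, and hence preserves $\cD$.
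\end{proof}

Keep this notation and put $\PC=\PC_\theta$. Let $g:X\to C$ be the induced morphism to the dual of $\PC$. Put $B=\ker(A\to C)$ and $b=\dim B>0$. The class $\theta$ descends to an ample class on $\PB=\PA/\PC$, also denoted $\theta$. Let $\varphi_\theta:\PB\to B$ be the associated isogeny, and let $\hat\theta$ be the ample $\mathbb Q$-class on $B$ with $\varphi_\theta^*\hat\theta=\theta$.

Fix a generic point $x$, and let $Y$ be the connected component of the fiber of $g$ through $x$. It is smooth and of general type. Up to translation, $f$ induces a morphism $h:Y\to B$. The variety $Y$ is defined over the algebraic closure $\bk'$ of $\bk(g(x))$, and generic points of $X$ lying on $Y$ are generic in $Y$ over $\bk'$. The translation and all birational modifications of $Y$ are chosen over $\bk'$.

For $A$ an elliptic curve, the following lemma is in \cite[Section 4]{CCCJ}.

\begin{lemm}\label{fiber}
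After a birational modification of $Y$, there are a divisor $\cH\subset Y\times\PB$ with fibers $H_Q\subset Y$, a base point free system $|M|$, an effective divisor $E$, and a vector bundle $V$ on $B$ with the following properties. Put $H=H_0$ and $U=H^0(Y,M)$.
\begin{itemize}
\item[(1)] $\cD_x$ is the preimage of $\cH_x$, and no point lies on all the $H_Q$. For all $Q\in\PB$,
$$H_Q\sim H+Q,\qquad |mK_Y+Q|=|M|+H_Q+E.$$
\item[(2)] $\mathbb P(V)$ parametrizes the effective divisors of class $r\theta$ on $\PB$, and the morphism $z\mapsto\cH_z$ is given by a surjection $h^*V\to\cO_Y(H)$. Multiplication of sections gives $U\otimes V\simeq h_*\omega_Y^m$.
\item[(3)] $\rk V=r^b\chi(\theta)$, and $(r\varphi_\theta)^*V$ is a sum of copies of a line bundle of class $r\theta$. In particular, $c_1(V)/\rk V=\hat\theta/r$ and $H-h^*\hat\theta/r$ is nef.
\item[(4)] $h$ is surjective and $h^*:\PB\to\Pic^0(Y)$ is injective.
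\end{itemize}
\end{lemm}
\begin{proof}
For $t\in\PC$, all sections of $mK_X+Q+t$ vanish on $D_Q$. By (C), $D_Q|_Y$ is therefore a divisor contained in the fixed part of $|mK_Y+Q|$. Since $\Phi(Q)-Q\in\PC$, it is linearly equivalent to $D_0|_Y+Q$. The divisor $\cD|_{Y\times\PA}$ descends to $Y\times\PB$. By the see-saw principle its line bundle is $(\cO_Y(D_0)\boxtimes\Lambda)\otimes\cP$, where $\Lambda\equiv r\theta$ and $\cP$ now comes from $B\times\PB$.

Let $V$ be the dual of the bundle on $B$ with fibers $H^0(\PB,\Lambda\otimes\cP_t)$. By \cite[Proposition 3.11]{Mu}, $\varphi_\Lambda^*V\simeq\Lambda^{\oplus\chi(\Lambda)}$. Hence $V$ is IT$^0$ and $\chi(V)=1$. The descended divisor defines a rational map $Y\dashrightarrow\mathbb P(V)$ over $B$. Modify $Y$ so that this map is a morphism, and let $\cH$ be the pull-back of the universal divisor. Modify further so that $|mK_Y-H|=|M|+E$ with $|M|$ free. This gives (1), (3) and the first part of (2).

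The generator of $H^0(V\otimes Q)$ is evaluation at $Q$, and it maps to an equation of $H_Q$. So $U\otimes V\to h_*\omega_Y^m$ is a map of IT$^0$ sheaves which is bijective on sections after every twist. It is an isomorphism by the Fourier--Mukai equivalence. In particular $h$ is surjective.

Finally, let $\tau\in\PB$ be trivial on $Y$. Then $\tau$ is torsion, and $H_{Q+\tau}=H_Q$ for all $Q$ because $h^0(H_Q)=1$. A torsion lift of $\tau$ to $\PA$ thus preserves $\cD_x$, and by $(*)$ it preserves $\cD$. So it lies in $\PC$, and $\tau=0$.
\end{proof}

\subsection{Points which are not separated}
Let $x,y\in X$ be distinct points, each of them generic. A linear system \emph{identifies} $x$ and $y$ if neither is a base point and they have the same image. We call them \emph{$m$-equivalent} if $|mK_X+Q|$ identifies them for general $Q$. Put
$$\delta_m:=\cB_{m,x}-\cB_{m,y},\qquad \iota_P:\PA\to\PA,\quad Q\mapsto P-Q.$$

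\begin{lemm}\label{pair}
Let $m,n\geq2$.
\begin{itemize}
\item[(1)] If $|(m+n)K_X+P|$ identifies $x$ and $y$ for some $P\in\PA$, then they are $m$-equivalent and $n$-equivalent, and $\delta_m+\iota_P^*\delta_n=0$.
\item[(2)] Suppose that $x$ and $y$ are $m$-equivalent and that $\delta_m$ is invariant under an abelian subvariety $\PC\subset\PA$. Then $x$ and $y$ lie on one connected component $Y$ of a fiber of $g:X\to C$, and $|mK_Y+Q|$ identifies them for general $Q$.
\end{itemize}
\end{lemm}
\begin{proof}
If the points are $m$-equivalent, then $e_{m,x}=\lambda_me_{m,y}$ for a rational section $\lambda_m$ of $\cP_x\otimes\cP_y^{-1}$, and $\divi\lambda_m=\delta_m$.

(1) For general $Q$, neither point is a base point of $|mK_X+Q|$ or of $|nK_X+P-Q|$. If one of these systems separated the points, so would their sum. Hence $\lambda_m$ and $\lambda_n$ are defined. There is a constant $\lambda\neq0$ such that $s(x)=\lambda s(y)$ for all $s\in H^0((m+n)K_X+P)$. Apply this to products of sections. Under the isomorphism $\cP\otimes\iota_P^*\cP\simeq p_1^*P$ we obtain $\lambda_m\cdot\iota_P^*\lambda_n=\lambda$. Now take divisors.

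(2) For general $Q$, the section $\lambda_m$ has no zero or pole on $Q+\PC$. So $\cP_x\otimes\cP_y^{-1}$ is trivial on this coset, which means that $g(x)=g(y)=:c$. The bundles $t\in\PC$ are trivial on $X_c$. In the resulting trivialization, $\lambda_m$ is a regular function on $Q+\PC$ and hence a constant. Thus the restrictions to $X_c$ of all sections of all the $mK_X+Q+t$ satisfy one relation $s(x)=\lambda_m(Q)s(y)$. By (C) this relation holds on all of $H^0(X_c,mK_{X_c}+Q)$. Both assertions follow.
\end{proof}

\section{$F$ is a surface}

This section proves Theorem \ref{main2}.

\subsection{Set-up}
Let $F_0$ be the minimal model of $F$ and put $d=K_{F_0}^2$. We need the following classical facts (see \cite[Chapter VII]{BHPV}).
\begin{itemize}
\item[(S1)] For $m\geq2$ we have $P_m(F)=\chi(\cO_F)+\binom m2d\geq2$. If $p_g(F)=0$, then $q(F)=0$ and $1\leq d\leq9$.
\item[(S2)] The $m$-canonical map of $F$ is birational for $m\geq5$ and has degree at most $2$ for $m=3,4$. The tricanonical map is birational unless $(d,p_g,q)=(1,2,0)$ or $(2,3,0)$.
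\item[(S3)] $|2K_{F_0}|$ is free if $p_g(F)>0$ or $d\geq5$, and $|3K_{F_0}|$ is free if $d\geq2$.
\end{itemize}

Suppose that $|mK_X+P|$ is not birational for some $m\geq5$ and some $P$. We may assume that $P$ is defined over $\bk$. The fiber of the associated map through a generic point $x$ then contains another generic point $y$. We fix $x$ and $y$ and seek a contradiction.

\begin{lemm}\label{first}
We have $\delta_2\neq0$ and $m=5$.
\end{lemm}
\begin{proof}
Suppose that $\delta_2=0$. By Lemma \ref{pair}, $\delta_{m-2}=0$, and $x,y$ lie on one fiber $F$ and are identified by $|(m-2)K_F|$. By (S2), $y=\sigma(x)$ for a birational involution $\sigma$ of $X$ over $A$. We now argue as in \cite{S} and \cite[Section 3]{CCCJ}. Both eigensheaves of $\sigma$ in $f_*\omega_X^m$ are nonzero, because $|mK_F|$ is birational. They are IT$^0$, so both have sections after twisting by $P$. The quotient of two such sections is an anti-invariant rational function. It separates $x$ and $y$, a contradiction.

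If $m\geq6$, apply Lemma \ref{pair}(1) to $|(m-2)K_X+Q|$ for general $Q$. We get $\delta_2=-\iota_Q^*\delta_{m-4}$. Then $\delta_2$ is invariant under general translations, so it is zero, which we have just excluded.
\end{proof}

Write $\iota=\iota_P$. Choose a moving component $\cD_2$ of $\cB_2$ with $\cD_{2,x}\neq\cD_{2,y}$. Let $(r_2,\theta)$ be its type and put $\PC=\PC_\theta$. In the relation $\delta_2+\iota^*\delta_3=0$, keep only the prime divisors whose stabilizer has identity component $\PC$. By Lemma \ref{AJ}, there is a unique moving component $\cD_3$ of $\cB_3$ with kernel $\PC$, and
\begin{equation}\label{relation}
\cD_{2,x}+\iota^*\cD_{3,x}=\cD_{2,y}+\iota^*\cD_{3,y}.
\end{equation}
Some component of $\cD_{2,x}$ does not occur in $\cD_{2,y}$. Hence
\begin{equation}\label{common}
\cD_{2,x}\text{ and }\iota^*\cD_{3,y}\text{ have a common component.}
\end{equation}
Since $\iota$ acts trivially on numerical classes, $\cD_3$ has type $(r_3,\theta)$ with the same $\theta$.

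We apply Lemma \ref{fiber} to $\cD_2$ and $\cD_3$, on a common model of $Y$. For $m=2,3$ we denote the resulting objects by $\cH_m$, $H_m$, $M_m$, $E_m$, $U_m$ and $V_m$. From now on $F$ is the component of the fiber of $h$ through $x$. By Lemma \ref{fiber}(2), $(M_m+H_m)|_F$ is free and is the moving part of $|mK_F|$.

\subsection{Reduction to three types of threefolds}

\begin{lemm}\label{slope}
We have $r_3<r_2$.
\end{lemm}
\begin{proof}
Under the isogeny $r_2r_3\varphi_\theta:\PB\to B$, the bundle $V_m$ pulls back to a sum of copies of a line bundle $L_m$, and $L_3-L_2\equiv r_2r_3(r_2-r_3)\theta$. Let $h':Y'\to\PB$ be the base change of $h$. By Lemma \ref{fiber}(4), $Y'$ is connected. The divisor $N=M_2+H_2-h'^*L_2$ on $Y'$ is base point free, and $N|_F$ is the moving part of $|2K_F|$.

If $q(F)=0$, case (3) of Theorem \ref{main1} applies. If $q(F)>0$, then $N|_F$ is the pull-back of $2K_{F_0}$ by (S1) and (S3), and case (2) applies by (S2). So $V^0(h'_*\cO_{Y'}(K_{Y'}+N))$ is infinite. But $K_{Y'}+N+E_2\sim3K_{Y'}-h'^*L_2$, so this sheaf embeds in a sum of copies of $L_3\otimes L_2^{-1}$. If $r_2\leq r_3$, then $V^0(L_3\otimes L_2^{-1})$ has at most one point, a contradiction.
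\end{proof}

\begin{lemm}\label{pg}
We have $p_g(F)=q(F)=0$, and $M_2|_F$ is trivial. Moreover, $y\in Y$ and $|M_3|$ identifies $x$ and $y$.
\end{lemm}
\begin{proof}
Suppose that $H^0(K_F+M_2|_F)\neq0$. By (B) there are a torsion point $\tau\in\PB$ and a divisor $G\in|K_Y+M_2+\tau|$, which we choose over $\bk'$. Then $G+E_2+H_{2,Q}\in|3K_Y+Q+\tau|$, so
$$H_{3,Q+\tau}\leq G+E_2+H_{2,Q}\quad\text{for all }Q.$$
Since $x\notin G+E_2$, we get $\cH_{3,x}\subset\cH_{2,x}+\tau$. By $(*)$, $\cD_3$ is a translate of $\cD_2$. Hence $r_3=r_2$, against Lemma \ref{slope}.

Thus $H^0(K_F+M_2|_F)=0$. It follows that $p_g(F)=0$ and hence $q(F)=0$. It also follows that $M_2|_F$ is trivial, since otherwise the canonical forms of a general curve in $|M_2|_F|$ would lift to $K_F+M_2|_F$.

In particular, the fibers of $\cD_2$ cut out on $F$ a divisor class with at least $P_2(F)$ sections. The same holds for any other moving component $\cD_2'$ of $\cB_2$ with $\cD'_{2,x}\neq\cD'_{2,y}$. The sum of the two classes would be at most $2K_F$, giving $P_2(F)\geq2P_2(F)-1$, against (S1). So there is no such $\cD'_2$, and $\delta_2=\cD_{2,x}-\cD_{2,y}$. Therefore $\delta_3=-\iota^*\delta_2$ is $\PC$-invariant, and Lemma \ref{pair}(2) gives the last assertion.
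\end{proof}

\begin{lemm}\label{connected}
The morphism $h:Y\to B$ has connected fibers.
\end{lemm}
\begin{proof}
Modify $Y$ so that $h$ factors as $Y\xrightarrow{a}T\xrightarrow{u}B$, where $T$ is smooth, $a$ is a fibration and $u$ is generically finite. We first show, by a standard argument, that
\begin{equation}\label{nonvan}
|3K_Y-a^*K_T+Q|\neq\emptyset\quad\text{for all }Q\in\PB.
\end{equation}
The third Narasimhan--Simha metric $e^{-\phi}$ on $K_{Y/T}$ has semipositive curvature, and $|s|^2e^{-3\phi}$ is bounded on $F$ for every $s\in H^0(3K_F)$ (see \cite{BP} and \cite[Theorem 27.1]{HPS}). By (C), finitely many sections of bundles $3K_Y+Q_i$ span $H^0(3K_F)$. They define a semipositive metric $e^{-\phi'}$ on $K_Y$ with the same boundedness property. Since $K_Y$ is big, it also has a metric $e^{-\phi''}$ with analytic singularities and strictly positive curvature, whose singular locus does not contain $F$.

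Give $K_{Y/T}+K_Y$ the weight $\phi+(1-\epsilon)\phi'+\epsilon\phi''$, and let $\mathcal J$ be its multiplier ideal. For small $\epsilon>0$, all sections of $3K_F$ are $L^2$ for this weight. So $h_*(\cO_Y(3K_Y-a^*K_T)\otimes\mathcal J)$ is nonzero by the Ohsawa--Takegoshi theorem. It is IT$^0$ by Nadel vanishing, and (\ref{nonvan}) follows.

Suppose that $V^0(u_*\omega_T)$ contains infinitely many points $t_1,t_2,\dots$, and choose $G_i\in|a^*K_T+t_i|$. For very general $Q$ and all $i$, the divisors $H_{3,Q+t_i}$ and $G_i$ have no common component. Take $G\in|3K_Y-a^*K_T+Q|$. Since $H_{3,Q+t_i}\leq G+G_i$, we get $H_{3,Q+t_i}\leq G$ for all $i$. These divisors are pairwise distinct by Lemma \ref{fiber}(4), which is absurd.

By (B), $u_*\omega_T$ is therefore a sum of torsion line bundles. For each summand $\tau$ we have $H^b(T,\omega_T\otimes\tau^{-1})\neq0$. So $u^*\tau$ is trivial, and $\tau$ is trivial by Lemma \ref{fiber}(4). Hence $\deg u=h^b(T,\omega_T)=1$.
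\end{proof}

The fiber of $U_m\otimes V_m$ at $h(x)$ is now $H^0(mK_F)$. Since $M_2|_F$ is trivial, we get $\dim U_2=1$ and $M_2=0$. Thus $P_2(Y)=1$, and comparing ranks gives
\begin{equation}\label{ranks}
d+1=r_2^b\,\chi(\theta),\qquad 3d+1=P_3(Y)\,r_3^b\,\chi(\theta).
\end{equation}

\begin{prop}\label{types}
$B$ is an elliptic curve, $Y$ is a threefold of canonical volume at most $3/2$, and $(d,r_2,r_3)$ is one of $(1,2,1)$, $(5,6,4)$, $(9,10,7)$.
\end{prop}
\begin{proof}
Let $\Gamma\subset B$ be a general complete intersection curve of very ample divisors, with $\Gamma=B$ if $b=1$. Let $\gamma$ be its genus. Then $Z=h^{-1}(\Gamma)$ is a smooth threefold of general type, and $\chi(\cO_Z)=1-\gamma$ by (A). The bundles $\cF_m=(h_*\omega_Y^m)|_\Gamma=h_*\omega_{Z/\Gamma}^m$ are ample for $m=2,3$, so
$$P_m(Z)=\deg\cF_m+(2m-1)(\gamma-1)P_m(F).$$
Let $\{(\beta_i,n_i)\}$, with $0<\beta_i\leq n_i/2$, be the basket of a minimal model of $Z$. Reid's formula \cite{R} reads
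\begin{align*}
P_2(Z)&=\tfrac12\operatorname{vol}(Z)-3\chi(\cO_Z)+\sum\frac{\beta_i(n_i-\beta_i)}{2n_i},\\
P_3(Z)&=\tfrac52\operatorname{vol}(Z)-5\chi(\cO_Z)+\sum\frac{\beta_i(n_i-\beta_i)+2\beta_i(n_i-2\beta_i)}{2n_i}.
\end{align*}
As in \cite{CC}, it gives $\sum\beta_i=5P_2(Z)-P_3(Z)+10\chi(\cO_Z)$. Using Lemma \ref{fiber}(3), we obtain
\begin{equation}\label{basket}
0\leq\sum\beta_i=5\deg\cF_2-\deg\cF_3=\Big(\frac{5(d+1)}{r_2}-\frac{3d+1}{r_3}\Big)(\hat\theta\cdot\Gamma).
\end{equation}

Suppose that $b\geq2$. From (\ref{ranks}), $r_3<r_2$ and $d\leq9$, we see that $(d,r_2,r_3)$ is $(3,2,1)$, $(7,2,1)$ or $(8,3,1)$. The last two violate (\ref{basket}). In the first case $b=2$ and $\theta$ is principal. The bicanonical map of $F$ is $z\mapsto\cH_{2,z}$. It takes values in the locus of sums of two translates of a theta divisor inside a fixed linear system, and this locus is birational to the Kummer surface of $\PB$. Since $P_2(F)>2$, the bicanonical image of $F$ is a surface by Xiao's theorem \cite{X}. Thus $F$ dominates a K3 surface, against $p_g(F)=0$.

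So $b=1$, $Z=Y$, $\theta$ is the class of a point, and $r_2=d+1$. Now (\ref{basket}) says that $\sum\beta_i=5-P_3(Y)$. The basket is not empty, because $\chi(\cO_Y)=0$ whereas Gorenstein minimal threefolds of general type have $\chi(\cO)<0$ \cite{Mi}. Hence $P_3(Y)\leq4$. On the other hand, $P_3(Y)$ divides $3d+1$ and exceeds $(3d+1)/(d+1)\geq2$. Therefore $P_3(Y)=4$, $d\equiv1\pmod4$ and $r_3=(3d+1)/4$. The basket is a single pair $(1,n)$ with $n\geq2$, and $P_2(Y)=1$ gives $\operatorname{vol}(Y)=1+1/n\leq3/2$.
\end{proof}

Since $q(F)=0$, the fibration $h$ is the Albanese morphism of $Y$. By Lemma \ref{AJ} applied to $Y$, the divisors $\cH_2$ and $\cH_3$ are irreducible. We also write $\iota$ for the induced involution of $\PB$. Since $\iota^*$ acts as $-1$ on $\Pic^0(\PB)$, the divisors $\cH_{2,z}+\iota^*\cH_{3,z}$ for $z\in Y$ all lie in one complete linear system $\Sigma$ of degree $r_2+r_3$ on $\PB$. Consider the morphism
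$$\pi:Y\to W\subset\mathbb P(U_3)\times\Sigma,\qquad z\mapsto\big(\varphi_{M_3}(z),\ \cH_{2,z}+\iota^*\cH_{3,z}\big),$$
where $W$ is the image.

\begin{lemm}\label{pi}
The morphism $\pi$ is generically finite, and $\pi\times\mathrm{Id}$ maps $\cH_2$ and $\iota^*\cH_3$ onto the same prime divisor $\cT\subset W\times\PB$.
\end{lemm}
\begin{proof}
The map $z\mapsto(\varphi_{M_3}(z),\cH_{3,z})$ is the relative tricanonical map of $h$, so it is birational by (S2). Since $\pi(z)$ determines $\cH_{3,z}$ up to finitely many choices, $\pi$ is generically finite. By Lemma \ref{pg} and (\ref{relation}), we have $\pi(x)=\pi(y)$. By (\ref{common}), the two images meet over this point. They are prime divisors defined over $\bk'$, and $\pi(x)$ is generic in $W$ over $\bk'$. Hence they coincide.
\end{proof}

\subsection{The cases $d=5$ and $d=9$}
Put $N=M_3+H_2+H_3\equiv\pi^*\cO(1,1)$. The divisors $\cH_2$ and $\iota^*\cH_3$ have degrees $r_2$ and $r_3$ over $Y$. By Lemma \ref{pi}, their push-forwards are therefore multiples of $\cT$ in the ratio $r_2:r_3$. Intersecting with $\cO(1,1)^2$ and with $W\times\{Q\}$, we get
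\begin{equation}\label{ratio}
N^2\cdot H_2=\frac{r_2}{r_3}\,N^2\cdot H_3.
\end{equation}

We may assume that $Y$ dominates a minimal model. Let $K$ be the pull-back of the canonical class of that model. Then $E_m\geq m(K_Y-K)$, so $2K-H_2$ and $5K-N$ are pseudo-effective. As $K$ and $N$ are nef,
\begin{equation}\label{upper}
N^2\cdot H_2\leq2K\cdot N^2\leq50K^3\leq75.
\end{equation}

Put $\mu=1/r_2+1/r_3$ and $e=K\cdot H_3\cdot F$. By Lemma \ref{fiber}(3), the classes $H_3-F/r_3$ and $N_0=N-\mu F$ are nef. By (S3), $N|_F\equiv5K|_F$. Hence
$$N^2\cdot H_3=N_0^2\cdot H_3+2\mu\,N_0\cdot H_3\cdot F\geq\frac{25d}{r_3}+10\mu e.$$
Combining this with (\ref{ratio}) and (\ref{upper}), we obtain
$$\frac{375+50e}{8}\leq75\quad\text{if }d=5,\qquad\frac{2250+170e}{49}\leq75\quad\text{if }d=9.$$
Since $e$ is an integer, $e\leq4$ if $d=5$ and $e\leq8$ if $d=9$.

The divisor $H_3|_F$ is free and has at least $r_3$ sections. Suppose first that it is big. Since $F$ is not ruled, $(H_3|_F)^2\geq2r_3-4$ (see \cite[Section 1]{B}). The Hodge index theorem gives $e^2\geq d(2r_3-4)$. So $e\geq5$ if $d=5$ and $e\geq10$ if $d=9$.

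Otherwise $H_3|_F$ is numerically a sum of at least $r_3-1$ fibers of a fibration of $F$. The image $\Gamma\subset F_0$ of a general fiber satisfies $K_{F_0}\cdot\Gamma\geq2$. Indeed, $K_{F_0}\cdot\Gamma=1$ would make $\Gamma^2$ odd and hence positive, against the Hodge index theorem. So $e\geq6$ if $d=5$ and $e\geq12$ if $d=9$. In all cases we have a contradiction.

\subsection{The case $d=1$}
Now $(r_2,r_3)=(2,1)$, $V_3$ is a line bundle of degree one, and $\Sigma=\mathbb P^2$. Let $p:S=\mathbb P(V_2)=\mathrm{Sym}^2\PB\to B$ be the projection, with tautological class $\xi$ and fiber class $\mathfrak f$. The class $\xi$ is ample, and $K_S\equiv-2\xi+\mathfrak f$.

The morphism $\rho:Y\to S$, $z\mapsto\cH_{2,z}$, restricts to the bicanonical pencil on $F$. Since $q(F)=0$ and $P_2(F)=2$, its general fiber is a connected curve, of genus $\geq2$. The second component of $\pi$ is $\psi\circ\rho$, where $\psi:S\to\Sigma$ is the triple cover which completes a divisor of degree two to a member of $\Sigma$. We have $\psi^*\cO(1)\equiv\xi+\mathfrak f$. So the ramification divisor of $\psi$ is
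$$R\equiv K_S+3(\xi+\mathfrak f)=\xi+4\mathfrak f.$$
It is supported on the irreducible curve $\{Q+Q'\mid 2Q+Q'\in\Sigma\}$, and it is reduced because $R\cdot\mathfrak f=1$.

\medskip\noindent{\bf Step 1. We have $\rho_*\omega_{Y/S}\simeq U'\otimes L$, where $U'\subset U_3$ is a subspace and $L$ is a line bundle of class $\xi$.}

By (A), $h_*\omega_Y=R^1h_*\omega_Y=0$. The Leray spectral sequence then gives $Rp_*(\rho_*\omega_Y)=0$. By the description of the derived category of a $\mathbb P^1$-bundle \cite{O},
$$\rho_*\omega_Y\simeq p^*\cG\otimes\cO_S(-\xi),\qquad\text{where }\cG=h_*\cO_Y(K_Y+H_2).$$
The sheaf $\cG$ is IT$^0$, by (A) applied to $\rho$. Multiplication by an equation of $E_2$ embeds it in $h_*\omega_Y^3=U_3\otimes V_3$. The section of $3K_Y+Q$ given by $u\in U_3$ belongs to $\cG\otimes Q$ if and only if $E_2\leq\divi(u)+H_{3,Q}+E_3$. For general $Q$ this means that $E_2\leq\divi(u)+E_3$, a condition defining a subspace $U'$ independent of $Q$. By (C), these sections generate $\cG$. Hence $\cG=U'\otimes V_3$, and $L\equiv\mathfrak f-\xi-K_S\equiv\xi$.

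\medskip\noindent{\bf Step 2. Descent to $\Sigma$.}

Replace $W$ by a resolution, and let $\rho_W:W\to\Sigma$ be the projection. Put $k=\mathbb C(\Sigma)$ and $k'=\mathbb C(S)$. The fiber product $W\times_\Sigma S$ parametrizes pairs $(w,Q)$ with $Q$ a point of the divisor $\rho_W(w)$. By Lemma \ref{pi}, it has only one component dominating $W$. The variety $Y$ maps birationally onto this component, because $(\varphi_{M_3},h)$ is birational. So the generic fiber of $\rho$ is $\Gamma\otimes_kk'$, where $\Gamma$ is the generic fiber of $\rho_W$.

Choose a basis $u_1,\dots,u_s$ of $U'$ and a nonzero rational section $\ell$ of $L$. By Step 1, the elements $\omega_i=u_i\otimes\ell$ form a basis of the regular $1$-forms on $\Gamma\otimes_kk'$. Their ratios $\omega_i/\omega_1=u_i/u_1$ lie in $\mathbb C(W)=k(\Gamma)$. The canonical system of this curve is base point free, so $\divi(\omega_1)$ is the smallest effective divisor bounding the poles of these ratios. It is therefore defined over $k$. After multiplying $\ell$ by an element of $k'$, we may thus assume that $\omega_1$ is defined over $k$.

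Now $\omega_1$ is a rational section both of $\rho_*\omega_{Y/S}$ and of the torsion free sheaf $\rho_{W*}\omega_{W/\Sigma}$. Let $\Delta$ on $S$ and $\Delta_0$ on $\Sigma$ be the respective divisors of zeros and poles. Then $\Delta=\divi(\ell)\equiv\xi$. On $S\setminus R$ the map $\psi$ is \'etale, so $W\times_\Sigma(S\setminus R)$ is a smooth birational model of $\rho^{-1}(S\setminus R)$. Hence $\rho_*\omega_{Y/S}=\psi^*\rho_{W*}\omega_{W/\Sigma}$ on $S\setminus R$. It follows that $\Delta=\psi^*\Delta_0+jR$ for an integer $j$. With $n=\deg\Delta_0$, this reads
$$\xi\equiv n(\xi+\mathfrak f)+j(\xi+4\mathfrak f).$$
Thus $n+j=1$ and $n+4j=0$, so $3j=-1$, which is impossible.

\medskip
All three cases of Proposition \ref{types} are excluded, and Theorem \ref{main2} is proved. \qed

\end{document}
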